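\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{example*}{Examples}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Zar{\mathrm{Zar}}
\def\bA{\mathbb{A}}
\def\bC{\mathbb{C}}
\def\bG{\mathbb{G}}
\def\bN{\mathbb{N}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
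\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\KM{\mathbf{K}^{\mathrm{M}}}
\def\KMW{\mathbf{K}^{\mathrm{MW}}}
\def\tH{\widetilde{H}}
\def\Ztr{\bZ_{\mathrm{tr}}}

\begin{document}
\title{$E_8$-bundles and cycles of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a uniformization theorem in higher dimension for torsors under the split simply connected groups of type $E$. On a smooth affine variety of dimension at most $7$ the second Chern class is a bijection from the set of generically trivial $E_8$-torsors to the Chow group $\CH^2$. The same holds for $E_7$ up to dimension $5$ and for $E_6$ up to dimension $4$. The reason is that in this range the classifying space of the group agrees with the motivic Eilenberg--MacLane space $K(\bZ(2),4)$. We also determine the first invariant beyond the Chern class.
\end{abstract}
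\maketitle

The uniformization theorem of Drinfeld and Simpson \cite{DS}, which Heinloth \cite{He} extended to Bruhat--Tits group schemes, expresses that torsors under a simply connected group have no invariants on an affine curve over an algebraically closed field. On varieties of higher dimension this fails, because a generically trivial torsor has a second Chern class. One would like to know which other invariants there are.

In small dimensions this question has been answered by means of $\bA^1$-homotopy theory for vector bundles (\cite{Mo}, \cite{AF}), for spin groups \cite{We} and for $G_2$ \cite{AHW3}. These results use transitive actions on quadrics and a comparison with algebraic or hermitian $K$-theory. Neither tool is available for the groups of type $E$. As far as we know, the only non-trivial homotopy sheaf of these groups that has been computed is the fundamental group \cite{MS}. In this article we use the moduli stack of bundles on the projective line to show that for these groups the Chern class remains the only invariant in a rather large range of dimensions.

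Let us fix the setting. Throughout $k$ is an infinite perfect field and $G$ is a split, simply connected group over $k$ of type $E_6$, $E_7$ or $E_8$. Accordingly we put
$$ n:=5,\ 6 \text{ or } 8. $$
This is the second smallest degree of a basic invariant of the Weyl group. A $G$-torsor on a smooth variety $X$ is generically trivial if and only if it is locally trivial for the Zariski topology \cite{CTO}, and we write $H^1_\Zar(X,G)$ for the set of isomorphism classes of these torsors. Matsumoto's central extension of $G$ by $K_2$ defines a map
$$ c_2\colon H^1_\Zar(X,G)\to \CH^2(X), $$
which we recall in Section \ref{torsors}. Our main result is:

\begin{theorem}\label{main}
Let $X$ be a smooth affine variety over $k$ of dimension $<n$.
\begin{enumerate}
\item The map $c_2\colon H^1_\Zar(X,G)\to \CH^2(X)$ is bijective.
\item Let $S$ be a smooth connected variety of any dimension and let $\cP$ be a generically trivial $G$-torsor on $X\times S$. If $c_2(\cP)$ vanishes on the generic fibre $X_{k(S)}$, then $S$ is covered by Zariski open subsets $U$ such that $\cP|_{X\times U}$ is trivial.
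\end{enumerate}
\end{theorem}

\begin{example*}
\begin{enumerate}
\item Let $D$ be an ample divisor on a smooth projective variety of dimension $\leq 7$. A generically trivial $E_8$-torsor is trivial on the complement of $D$ if and only if its Chern class is represented by a cycle on $D$. For curves this condition is empty.
\item A vector bundle $V$ of rank $8$ with trivialized determinant defines an $E_8$-torsor through a Levi subgroup of type $A_7$. On a smooth affine variety of dimension $\leq 7$ this torsor depends only on $c_2(V)$. All higher Chern classes are lost, even integrally.
\item Let $k=\bC$ and let $X$ be as in the theorem. By Bott and Samelson \cite{BS} the topological $G$-bundles on $X(\bC)$ are classified by $H^4(X(\bC),\bZ)$. Such a bundle therefore comes from a generically trivial algebraic torsor if and only if its class is the class of an algebraic cycle.
\end{enumerate}
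\end{example*}

We deduce Theorem \ref{main} from an algebraic form of the theorem of Bott and Samelson. Denote by $BG$ the classifying space of $G$ for the Nisnevich topology and by $K:=K(\bZ(2),4)$ the motivic Eilenberg--MacLane space representing $\CH^2$.

\begin{theorem}\label{EM}
The Chern class is induced by a map $c_2\colon BG\to K$. Its homotopy fibre $F$ satisfies $\pi_i^{\bA^1}(F)=0$ for all $i<n$.
\end{theorem}

So the unstable $K$-groups of type $E$ are motivic cohomology groups of weight two: we have $\pi_i(G(k[\Delta^\bullet]))\cong H^{3-i}(k,\bZ(2))$ for $i\leq n-2$. For $i=1$ this is a form of Matsumoto's theorem and for $i=2$ one finds the indecomposable $K_3$ of $k$. A similar formula holds for bundles on a projective curve, see Corollary \ref{curves}.

The next theorem describes what happens in dimension $n$. For $G$ of type $E_6$ put $A^n(X):=\CH^n(X)$. For the types $E_7$ and $E_8$ let $A^n(X):=H^n(X,\KMW_n)$ be the Chow--Witt group.

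\begin{theorem}\label{next}
Let $X$ be a smooth affine variety over $k$ of dimension $n$. Then $c_2\colon H^1_\Zar(X,G)\to \CH^2(X)$ is surjective. The group $A^n(X)$ acts transitively on every fibre, and the stabilizer of a torsor is the image of a homomorphism $H^3(X,\bZ(2))\to A^n(X)$.
\end{theorem}

For $E_7$ and $E_8$ this shows that the bound in Theorem \ref{main} cannot be improved (Corollary \ref{spheres}).

Let us indicate the proof and the origin of its ingredients. Bott and Samelson apply Morse theory to the loop space of the compact group. Bachmann \cite{Ba} showed that the $\bG_m$-loop space of $G$ is the affine Gra\ss mannian. We use a smooth variant of his model, the stack of framed bundles on $\bP^1$. The main point is that the $\bG_m$-torsor of the theta divisor on this stack has, in low degrees, the cohomology of the $\bP^1$-suspension of the minimal nilpotent orbit. This step can be repeated, each time removing one node from the affine Dynkin diagram, until the branch node has been removed. Taking loops with respect to $\bP^1$ forgets the birational sheaves, and a separate argument shows that these do not occur. The idea that nothing is lost in this way for sufficiently effective spaces comes from \cite{BY} and \cite{ABH}. In our case a short direct proof is possible, based on Suslin's rational contractibility \cite{Su}.

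Our results are restricted in two ways. We only treat split constant groups, and we prove nothing about the generic fibre of a torsor, which accounts for the connected components of the \'etale classifying space \cite{EKW}. For $E_6$ and $E_7$ generic triviality is detected by the Rost invariant \cite{Ga}. For $E_8$ the question contains an open case of Serre's Conjecture II, to which our method does not apply.

\medskip
\noindent{\bf Notations:} A \emph{space} is a simplicial presheaf on the category of smooth $k$-varieties, and an \emph{equivalence} is an $\bA^1$-weak equivalence \cite{MV}. Homotopy fibres, loop spaces, the mapping spaces $\Map(\cX,\cY)$ and the homotopy sheaves $\pi_i(\cX)$ of spaces are formed after $\bA^1$-localization. We put $[\cX,\cY]:=\pi_0\Map(\cX,\cY)$ and write $\Delta^\bullet$ for the algebraic simplices. An algebraic stack defines a space through the nerves of its groupoids of points. Cohomology is taken in the Nisnevich topology. If $\cX$ has a $k$-point, then $\tH^i(\cX,M)$ is the cokernel of the split injection $H^i(\Spec k,M)\to H^i(\cX,M)$.

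\section{Preliminaries on strictly invariant sheaves}

A sheaf of abelian groups $M$ is \emph{strictly invariant} if $H^*(X,M)=H^*(X\times\bA^1,M)$ for all smooth $X$. Its contraction $M_{-1}$ is the sheaf of pointed maps $\bG_m\to M$, and $M_{-r}$ is the $r$-fold contraction. We need the following results of Morel \cite[Chapters 3, 5--7]{Mo}. The third one is a form of the purity theorem of \cite{MV}.
\begin{enumerate}
\item[(M1)] Kernels and cokernels of maps of strictly invariant sheaves are strictly invariant, and contraction is an exact functor on these sheaves. For a pointed space $\cX$ and $i\geq 2$ the sheaf $\pi_i(\cX)$ is strictly invariant. If $\cX$ is connected, then $\pi_{i-1}(\Omega_{\bP^1}\cX)=\pi_i(\cX)_{-1}$ for $i\geq 1$.
\item[(M2)] For $Z$ closed in a smooth variety $X$, the groups $H^*_Z(X,M)$ are computed by a complex whose $i$-th term is a sum of groups isomorphic to $M_{-i}(k(x))$. The sum runs over the points $x\in Z$ of codimension $i$ in $X$. In particular $H^i_Z(X,M)=0$ if $i$ is smaller than the codimension of $Z$.
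\item[(M3)] If $f\colon X\to \bA^1$ is smooth and $Z=f^{-1}(0)$, then the only local cohomology sheaf of $M$ along $Z$ is $\mathcal{H}^1_Z(M)\cong M_{-1}|_Z$. This isomorphism is compatible with smooth morphisms over $\bA^1$.
\item[(M4)] For $r\geq 1$ the Milnor--Witt sheaf $\KMW_r$ satisfies $\Hom(\KMW_r,M)=M_{-r}(k)$ and $(\KMW_r)_{-1}=\KMW_{r-1}$. Its quotient by the image of the Hopf map $\eta$ is the Milnor sheaf $\KM_r$. Finally $\KMW_0(k)$ is the Grothendieck--Witt group $GW(k)$.
\end{enumerate}

We call a strictly invariant sheaf $N$ \emph{birational} if $N_{-1}=0$. By (M2) we then have for every smooth connected $X$:
\begin{equation}\label{bir}
H^0(X,N)=N(k(X)) \quad\text{and}\quad H^i(X,N)=0 \text{ for } i>0.
\end{equation}
A pointed space $\cX$ will be called \emph{birationally acyclic} if $\tH^*(\cX,N)=0$ for all birational $N$.

\begin{lemma}\label{acyclic}
The spaces $BG$ and $K$ are birationally acyclic.
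\end{lemma}
\begin{proof}
Fix a birational sheaf $N$. The space $BG$ is the realization of the simplicial scheme $G^\bullet$. Every $G^r$ is a rational variety, so \eqref{bir} gives $\tH^*(G^r,N)=0$. This proves the claim for $BG$.

By definition $K$ is equivalent to the twofold bar construction $B^2\Ztr(\bG_m^{\wedge 2})$, see \cite{MVW}. Let $\cE=\coprod_d\cE_d\subset \Ztr(\bG_m^2)$ be the sheaf of effective finite correspondences to $\bG_m^2$, decomposed by degree. We first show that any finite product $\cX$ of sheaves $\cE_d$ is birationally acyclic.

Let $\cW\subset\cX\times\bA^1$ be the subsheaf of those $(\alpha,t)$ for which the map $h_t(x):=(1-t)x+t\cdot(1,1)$ sends the supports of the components of $\alpha$ into $\bG_m^2\subset\bA^2$. The support of an effective correspondence is finite over the base and commutes with base change. So for any smooth $U\to\cX$ the fibre product $U\times_\cX\cW$ is an open subscheme of $U\times\bA^1$, which contains $U\times\{0,1\}$. By \eqref{bir} it has the same cohomology as $U$. As $\cX$ is the homotopy colimit of the schemes $U$ mapping to it, the projection $\cW\to\cX$ is an isomorphism on $H^*(-,N)$. Hence the two sections $t=0$ and $t=1$ induce the same map on cohomology. Push forward along $h_t$ is a morphism $\cW\to\cX$, which is the identity for $t=0$ and constant for $t=1$. Thus $\tH^*(\cX,N)=0$.

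It follows that the degree maps $\cE^r\to\bN^r$, and therefore also $B^2\cE\to B^2\bN$, are isomorphisms on $H^*(-,N)$. The sections of $\cE$ are free commutative monoids, so the last map is equivalent to $B^2\Ztr(\bG_m^2)\to B^2\bZ$. Now $\Ztr(\bG_m^{\wedge 2})$ is a direct summand of $\Ztr(\bG_m^2)$ on which the degree vanishes. Thus $H^*(B^2\bZ,N)\to H^*(K,N)$ is surjective and is induced by a constant map.
\end{proof}

We will use the Moore--Postnikov tower of a pointed map $\cX\to\cY$ of simply connected spaces \cite[Section 6.1]{AF2}. The fibre $\Phi$ of such a map is connected. All $\pi_i(\Phi)$ are strictly invariant, because $\pi_1(\Phi)$ is the cokernel of $\pi_2(\cX)\to\pi_2(\cY)$. The $i$-th stage of the tower is the fibre of a map from the previous stage to the Eilenberg--MacLane space $K(\pi_i(\Phi),i+1)$.

\begin{lemma}\label{detect}
In this situation assume that $\cX$ and $\cY$ are birationally acyclic and that $\pi_i(\Phi)$ is birational for $i<n$. Then $\pi_i(\Phi)=0$ for $i<n$.
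\end{lemma}
\begin{proof}
Otherwise let $i<n$ be minimal with $N:=\pi_i(\Phi)\neq 0$. The $i$-th stage of the tower is the fibre of a map $\cY\to K(N,i+1)$. This map is null, so the $i$-th stage is $\cY\times K(N,i)$. We obtain a map $\cX\to K(N,i)$ whose restriction to $\Phi$ is an isomorphism on $\pi_i$. This contradicts $\tH^i(\cX,N)=0$.
\end{proof}

The last lemma of this section will be applied to varieties and to stacks. By a \emph{smooth quotient stack} we mean an increasing union of open substacks of the form $[V/\GL_r]$, with $V$ a smooth variety. Since $\GL_r$-torsors are Zariski locally trivial, the space defined by $[V/\GL_r]$ is equivalent to the realization of the simplicial scheme $V\times\GL_r^\bullet$. Its face maps are smooth. Therefore (M3) and the vanishing statement in (M2) hold for smooth quotient stacks as well.

\begin{lemma}\label{suspension}
Let $\cY$ be a smooth quotient stack and $\cY^\circ\subset\cY$ a quasi-compact open substack, the complement of which has codimension $\geq e$. Let $f\colon\cY^\circ\to\bA^1$ be a smooth morphism such that $f^{-1}(\bG_m)\to\bG_m$ is an equivalence and $\cZ:=f^{-1}(0)$ has a $k$-point. Then there are isomorphisms
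$$ \tH^i(\cY,M)\cong \tH^{i-1}(\cZ,M_{-1})\qquad\text{for } i\leq e-2,$$
which are functorial in the strictly invariant sheaf $M$.
\end{lemma}
\begin{proof}
By (M2) we may replace $\cY$ by $\cY^\circ$ in this range of degrees. Pull back by $f$ maps the triangle
$$ R\Gamma_{\{0\}}(\bA^1,M)\to R\Gamma(\bA^1,M)\to R\Gamma(\bG_m,M) $$
to the corresponding triangle for $\cZ\subset\cY^\circ$. On the third terms this is an isomorphism, so the maps on the first two terms have isomorphic cones. Since $R\Gamma(\bA^1,M)=M(k)$, the cone in the middle computes $\tH^*(\cY^\circ,M)$. By (M3) the map on the first terms is $M_{-1}(k)[-1]\to R\Gamma(\cZ,M_{-1})[-1]$, and its cone computes $\tH^{*-1}(\cZ,M_{-1})$.
\end{proof}

\section{Preliminaries on torsors and their Chern class}\label{torsors}

For a smooth variety $Y$ let $\cB(Y)$ be the nerve of the groupoid of generically trivial $G$-torsors on $Y$. By \cite{CTO} these are also the Nisnevich locally trivial torsors, so $\cB$ is a model of $BG$.

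Asok, Hoyois and Wendt (\cite{AHW1}, \cite{AHW2}) proved that for smooth \emph{affine} $Y$ we have $\pi_0\cB(Y\times\bA^1)=\pi_0\cB(Y)$, and that
\begin{equation}\label{rep}
|\cB(Y\times\Delta^\bullet)|\to \Map(Y,BG)
\end{equation}
is a weak equivalence. In particular $H^1_\Zar(Y,G)=[Y,BG]$. Over any field $G$ is generated by its root groups, so $BG$ is simply connected.

We will use the following fact from the proof of \eqref{rep}, see \cite[Section 4]{AHW1}. Geometric realization preserves a homotopy fibre product of simplicial spaces $A_\bullet\times_{C_\bullet}B_\bullet$ if the simplicial set $\pi_0(C_\bullet)$ is constant.

\begin{lemma}\label{curve-rep}
The map \eqref{rep} is also a weak equivalence for $Y=C\times U$, where $C$ is a smooth projective curve and $U$ is smooth and affine.
\end{lemma}
\begin{proof}
Cover $C$ by two affine open subsets $C_1,C_2$ with intersection $C_{12}$. Then $\cB(Y\times\Delta^\bullet)$ is the homotopy fibre product of the $\cB(C_i\times U\times\Delta^\bullet)$ over $\cB(C_{12}\times U\times\Delta^\bullet)$, and the latter has constant $\pi_0$. So both sides of \eqref{rep} are homotopy fibre products of the corresponding spaces for three affine varieties.
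\end{proof}

By \cite[Theorem 4.7]{BD} the central extensions of the sheaf $G$ by $\KM_2$ are classified by the Weyl group invariant quadratic forms on the coroot lattice. The form taking the value $1$ on the coroots thus defines a pointed map $BG\to K(\KM_2,2)$. Since $H^2(X,\KM_2)=\CH^2(X)$, this gives the class $c_2$ of the introduction. Its restriction to a root subgroup $\SL_2\subset G$ is, up to sign, the usual second Chern class (see also \cite{EKLV}).

The space $K$ is simply connected and $\pi_2(K)=\KM_2$. By the cancellation theorem \cite{Vo} we have
\begin{equation}\label{cancel}
\Omega_{\bP^1}K\simeq K(\bZ(1),2)=B\bG_m .
\end{equation}
By (M1) the sheaves $\pi_i(K)$ are therefore birational for $i\geq 3$. Lemma \ref{acyclic} shows that there are no obstructions to lift our map through the Postnikov tower of $K$. We fix a pointed lift $c_2\colon BG\to K$ and denote its fibre by $F$.

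\section{Reminder on bundles on the projective line}

Let $\cM$ be the stack of $G$-torsors on $\bP^1$ together with a trivialization at $\infty$. It is a $G$-torsor over $\Bun_G$, so it is a smooth algebraic stack \cite{He}. For an embedding $G\subset \GL_m$ the quotient $\GL_m/G$ is affine, so $\cM\to\Bun_{\GL_m}$ is affine and of finite type. The description of $\Bun_{\GL_m}$ by Quot schemes then shows that $\cM$ is a smooth quotient stack.

Fix a split maximal torus and a Borel subgroup of $G$ containing it. Let $W$ be the Weyl group and $\theta$ the highest root, and identify roots and coroots. We recall the classical description of $\Bun_G$ (see \cite{Ra}). Every dominant cocharacter $\lambda$ defines a torsor $\cP_\lambda$, induced from $\cO(1)$. The group $A_\lambda:=\Aut(\cP_\lambda)$ is smooth. Evaluation at $\infty$ maps it onto the parabolic subgroup $P_\lambda$ defined by $\lambda$, and the kernel $U_\lambda$ is split unipotent. The stack $\Bun_G$ is stratified by the locally closed substacks $BA_\lambda$. The normal bundle of $BA_\lambda$ is given by the representation $H^1(\bP^1,\Ad(\cP_\lambda))$, which has dimension
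$$ d(\lambda)=\sum_{\alpha>0}\max(\langle\alpha,\lambda\rangle-1,0). $$
By the length formula of Iwahori and Matsumoto, $d(\lambda)$ is the minimal length of an element of the double coset $Wt_\lambda W$ in the affine Weyl group.

The corresponding strata of $\cM$ are $\cM_\lambda=[G/A_\lambda]$. Since $G\to G/P_\lambda$ has Zariski local sections, the map
\begin{equation}\label{stratum}
\cM_\lambda\to G/P_\lambda
\end{equation}
is a Zariski locally trivial fibration with fibre $BU_\lambda$, and this fibre is equivalent to a point. The open stratum is $\cM_0=\Spec k$. The only stratum of codimension one is $\Theta:=\cM_\theta$. Its normal bundle is the pull back of the line bundle on $G/P_\theta$ given by the character $\pm\theta$. The union $\cM^\circ:=\cM_0\cup\Theta$ is open, because it is defined by the condition $\dim H^1(\bP^1,\Ad(\cP))\leq 1$.

The following is a variant of the theorem of Bachmann \cite{Ba}.

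\begin{proposition}\label{loops}
There is an equivalence $\cM\simeq\Omega_{\bP^1}BG$.
\end{proposition}
\begin{proof}
By \eqref{stratum} the torsor underlying a point of $\cM$ with values in a field is isomorphic to some $\cP_\lambda$. So for smooth $U$ every object of $\cM(U)$ is generically trivial on $\bP^1\times U$. This means that $\cM(U)$ is the homotopy fibre of $\cB(\bP^1\times U)\to\cB(\infty\times U)$. If $U$ is affine, then $\cB(U\times\Delta^\bullet)$ has constant $\pi_0$. By Lemma \ref{curve-rep} the space $|\cM(U\times\Delta^\bullet)|$ is then the homotopy fibre of $\Map(\bP^1\times U,BG)\to\Map(U,BG)$, which is $(\Omega_{\bP^1}BG)(U)$.
\end{proof}

By \eqref{cancel} the map $\Omega_{\bP^1}(c_2)$ defines a line bundle $\cL$ on $\cM$. For a family $\cP\in\cM(U)$ it satisfies $c_2(\cP)=\pm[\infty]\times c_1(\cL|_U)$ in $\CH^2(\bP^1\times U)$. Denote by $\widetilde{\cM}\to\cM$ the associated $\bG_m$-torsor. It is again a smooth quotient stack. The fibre of a map to the $\bA^1$-local space $B\bG_m$ is preserved by $\bA^1$-localization, so
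\begin{equation}\label{Mtilde}
\widetilde{\cM}\simeq\Omega_{\bP^1}F.
\end{equation}

\begin{lemma}\label{theta}
The restriction of $\cL$ to $\cM^\circ$ is $\cO(\Theta)$ or $\cO(-\Theta)$.
\end{lemma}
\begin{proof}
The complement of the irreducible divisor $\Theta$ is a point, so $\cL|_{\cM^\circ}\cong\cO(m\Theta)$ for some $m\in\bZ$. It suffices to find a map $\bP^1\to\cM^\circ$ along which $\cL$ has degree $\pm 1$.

Let $z=(0,0)\in\bP^1\times\bP^1$. Since $H^2(\bP^1\times\bP^1,\cO)=0$, there is a locally free extension $0\to\cO\to V\to \mathcal{I}_z\to 0$. It has trivial determinant and $c_2(V)=[z]$. It is trivial on all lines of the two rulings that miss $z$, and isomorphic to $\cO(1)\oplus\cO(-1)$ on the two others. Through a root subgroup $\SL_2\subset G$ it defines the required map.
\end{proof}

\section{The case of finite dimensional flag varieties}

The affine Dynkin diagram of $G$ consists of a branch node $v_0$ and three arms. We denote the nodes of the arm that ends in the affine node by $v_1,\dots,v_{n-3}$, so that $v_{n-3}$ is the affine node. The other two arms have $a$ and $b$ nodes:
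$$
\begin{array}{c|ccc}
G & E_6 & E_7 & E_8\\ \hline
n-3 & 2 & 3 & 5\\
(a,b) & (2,2) & (1,3) & (1,2)
\end{array}
$$
For $-1\leq j\leq n-3$ let $T_j$ be the diagram obtained by deleting the nodes $v_i$ with $i>j$, and let $W_j$ be its Weyl group. Thus $T_{n-3}$ is the affine diagram, $T_{n-4}$ is the diagram of $G$, and $T_{-1}$ is of type $A_a\times A_b$. Write $s_j\in W_j$ for the simple reflection at $v_j$.

\begin{lemma}\label{coxeter}
Let $0\leq j\leq n-3$ and let $w\in W_j$ be of minimal length in its double coset $W_{j-1}wW_{j-1}$. If $w\neq 1,s_j$, then $w$ has length at least $j+4$.
\end{lemma}
\begin{proof}
By minimality every reduced word for $w$ begins and ends with $s_j$. So $s_j$ occurs at least twice. For the same reason the support of $w$ is connected, since letters from a component not containing $v_j$ could be moved to the beginning of the word.

The support cannot be a diagram of type $A_r$ having $v_j$ as an end node. Indeed the symmetric group $\mathfrak{S}_{r+1}$ has only two double cosets with respect to $\mathfrak{S}_r$, and their minimal elements are $1$ and $s_j$. Hence the support contains $v_j,\dots,v_0$ and the two neighbours of $v_0$ on the other arms. These are $j+3$ nodes, and one of them occurs twice.
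\end{proof}

For $-1\leq j\leq n-4$ let $G_j$ be the split simply connected group with diagram $T_j$. Let $\omega_j$ be the sum of the fundamental weights of those nodes of $T_j$ that are adjacent to $v_{j+1}$. For $j\geq 0$ this is the fundamental weight of $v_j$. Let $P_j\subset G_j$ be the standard parabolic subgroup defined by $\omega_j$ and put
$$ Y_j:=G_j/\ker(\omega_j\colon P_j\to\bG_m). $$
This is a $\bG_m$-torsor over $G_j/P_j$, the punctured cone over this flag variety. At the two ends of this series we find familiar varieties. We have $G_{n-4}=G$ and $\omega_{n-4}=\theta$, so $Y_{n-4}$ is the orbit of a root vector. And $Y_{-1}$ is the variety of $(a+1)\times(b+1)$-matrices of rank one.

\begin{proposition}\label{finite-step}
For $0\leq j\leq n-4$ and $i\leq j+2$ there are isomorphisms
$$\tH^i(Y_j,M)\cong\tH^{i-1}(Y_{j-1},M_{-1}),$$
functorial in the strictly invariant sheaf $M$.
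\end{proposition}
\begin{proof}
We drop the index $j$ from $\omega_j$, $P_j$ and $s_j$, and let $\alpha$ be the simple root at $v_j$. Let $P^-=L\,U^-$ be the parabolic subgroup opposite to $P$. The derived group of $L$ is $G_{j-1}$.

The orbits of $P^-$ on $G_j/P$ are indexed by $W_{j-1}\backslash W_j/W_{j-1}$, and the codimension of an orbit is the minimal length in its double coset. So there is an open orbit, isomorphic to $U^-$, and one orbit $D=P^-sP/P$ of codimension one. By Lemma \ref{coxeter} all other orbits have codimension $\geq j+4$. Let $Y^\circ\subset Y_j$ be the preimage of the union of the first two orbits.

Let $f$ be the regular function on $G_j$ which is given on the big cell by $f(u^-tu)=\omega(t)$. It descends to $Y_j$, and the locus $f\neq 0$ in $Y_j$ is $U^-\times\bG_m$, on which $f$ is the second projection. The function $f$ vanishes along the preimage $Z$ of $D$ to the order $\langle\omega,\alpha^\vee\rangle=1$. As $Z$ is smooth, $f$ is smooth on $Y^\circ$. Lemma \ref{suspension} gives $\tH^i(Y_j,M)\cong\tH^{i-1}(Z,M_{-1})$ for $i\leq j+2$.

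The orbit $D$ is a Zariski locally trivial bundle of affine spaces over the closed $L$-orbit $LsP/P$. This orbit is the flag variety of $L$ attached to the weight $s\omega=\omega-\alpha$, and the restriction of $Y_j$ to it is the $\bG_m$-torsor defined by this weight. On the simple coroots of $L$ the weight $\omega-\alpha$ takes the value $1$ at the neighbours of $v_j$ and the value $0$ elsewhere. So it restricts to $\omega_{j-1}$, and the restriction of $Y_j$ to $LsP/P$ is $Y_{j-1}$. Any line bundle on $D$ is the pull back of its restriction to $LsP/P$. Thus $Z$ is a bundle of affine spaces over $Y_{j-1}$, and the proposition follows.
\end{proof}

\begin{lemma}\label{bottom}
Let $M$ be strictly invariant and $r\geq 1$. Then $\tH^0(Y_{-1},M_{-r})=0$, and there is a functorial isomorphism
$$ \tH^1(Y_{-1},M_{-r})\cong
\begin{cases}
\Hom(\KMW_{r+1},M) & \text{if } a=1,\\
\Hom(\KM_{r+1},M) & \text{if } a=2.
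\end{cases}$$
\end{lemma}
\begin{proof}
The variety $Y_{-1}$ is the complement of the zero section in the vector bundle $\cO(-1)^{b+1}$ on $\bP^a$. Since $b+1\geq 3$, it has the cohomology of $\bP^a$ in degrees $\leq 1$ by (M2). In degree $0$ the reduced cohomology of $\bP^a$ vanishes. Further $H^1(\bP^1,M_{-r})=M_{-r-1}(k)=\Hom(\KMW_{r+1},M)$ by (M4). Finally $\bP^2$ is the cone of the Hopf map $\bA^2-\{0\}\to\bP^1$. So $H^1(\bP^2,M_{-r})$ is the kernel of the map $\Hom(\KMW_{r+1},M)\to\Hom(\KMW_{r+2},M)$ induced by $\eta$, and this is $\Hom(\KM_{r+1},M)$.
\end{proof}

\section{The case of the affine Dynkin diagram}

We now show that the stack $\widetilde{\cM}$ plays the role of $Y_{n-3}$.

\begin{proposition}\label{affine-step}
For $i\leq n-1$ there are isomorphisms
$$\tH^i(\widetilde{\cM},M)\cong\tH^{i-1}(Y_{n-4},M_{-1})\cong \tH^{i-(n-2)}(Y_{-1},M_{-(n-2)}),$$
functorial in the strictly invariant sheaf $M$.
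\end{proposition}
\begin{proof}
The codimension of $\cM_\lambda$ is the minimal length in $Wt_\lambda W$. So Lemma \ref{coxeter} for $j=n-3$ shows that the complement of $\cM^\circ$ in $\cM$ has codimension $\geq n+1$.

Let $\widetilde{\cM}^\circ$ be the preimage of $\cM^\circ$. By Lemma \ref{theta} it is the stack of trivializations of $\cO(\Theta)$. The canonical section of $\cO(\Theta)$ thus defines a function $f\colon\widetilde{\cM}^\circ\to\bA^1$. Since $\cM_0$ is a point, $f$ is an isomorphism over $\bG_m$. The scheme-theoretic zero fibre $\cZ$ of $f$ is the $\bG_m$-torsor of the normal bundle of $\Theta$. It is a smooth divisor, so $f$ is smooth.

The normal bundle of $\Theta$ comes from the character $\pm\theta$ of $P_\theta$. Therefore $\cZ$ is the fibre product of $\Theta$ and $Y_{n-4}$ over $G/P_\theta$. By the description of \eqref{stratum} the projection $\cZ\to Y_{n-4}$ is an equivalence. Lemma \ref{suspension} now gives the first isomorphism.

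For the second one we apply Proposition \ref{finite-step} for $j=n-4,\dots,0$. This is allowed, because the cohomological degree that appears for $Y_j$ is $i-(n-3-j)\leq j+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EM}]
By \eqref{Mtilde}, Proposition \ref{affine-step} and Lemma \ref{bottom} we have
$$\tH^i(\Omega_{\bP^1}F,M)=0 \qquad\text{for } i\leq n-2$$
and all strictly invariant $M$. The homotopy sheaves $\pi_i(\Omega_{\bP^1}F)=\pi_{i+1}(F)_{-1}$ are strictly invariant for all $i\geq 0$. If $M$ is the first non-zero one and $i$ is its degree, then the Postnikov truncation is a non-zero class in $\tH^i(\Omega_{\bP^1}F,M)$. Hence $i\geq n-1$.

This means that $\pi_i(F)$ is birational for $i<n$. By Lemma \ref{acyclic} and Lemma \ref{detect} these sheaves vanish.
\end{proof}

The same computation describes the first non-zero homotopy sheaf of $F$ up to birational sheaves. Put $\mathbf{A}_r:=\KM_r$ if $G$ is of type $E_6$ and $\mathbf{A}_r:=\KMW_r$ otherwise, so that $A^n(X)=H^n(X,\mathbf{A}_n)$.

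\begin{proposition}\label{pin}
We have $\pi_n(F)_{-1}\cong\mathbf{A}_{n-1}$, and $H^n(X,\pi_n(F))\cong A^n(X)$ for every smooth variety $X$.
\end{proposition}
\begin{proof}
Put $\pi:=\pi_n(F)$. The space $\Omega_{\bP^1}F$ is $(n-2)$-connected, so for strictly invariant $M$ we have
$$\Hom(\pi_{-1},M)=\tH^{n-1}(\Omega_{\bP^1}F,M)\cong\Hom(\mathbf{A}_{n-1},M)$$
by Proposition \ref{affine-step} and Lemma \ref{bottom}. This is functorial in $M$, which proves the first claim.

By (M4) the composition $\KMW_{n-1}\to\mathbf{A}_{n-1}\cong\pi_{-1}$ is given by an element of $\pi_{-n}(k)$. It is therefore the contraction of a map $\phi\colon\KMW_n\to\pi$. Let $I$ be the kernel of $\KMW_n\to\mathbf{A}_n$. Since contraction is exact, the two maps
$$ \mathbf{A}_n\to\pi/\phi(I)\leftarrow\pi $$
become isomorphisms after contraction. Their kernels and cokernels are thus birational. By \eqref{bir} both maps are isomorphisms on $H^i(X,-)$ for $i\geq 2$.
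\end{proof}

\section{Torsors on affine varieties}

\begin{proof}[Proof of Theorem \ref{main} (1) and of Theorem \ref{next}]
Let $X$ be smooth and affine of dimension $\leq n$. By \eqref{rep} we have to study the map $[X,BG]\to[X,K]=\CH^2(X)$.

Let $K'$ be the $n$-th stage of the Moore--Postnikov tower of $c_2$. The groups $H^i(X,\pi_i(F))$ and $H^{i+1}(X,\pi_i(F))$ vanish for $i>n$, so $[X,BG]=[X,K']$. By Theorem \ref{EM} the space $K'$ is the fibre of a map $K\to K(\pi_n(F),n+1)$. This gives a fibre sequence
$$ \Map(X,K')\to\Map(X,K)\to\Map(X,K(\pi_n(F),n+1)). $$
The space on the right is connected, because $H^{n+1}(X,\pi_n(F))=0$. By Proposition \ref{pin} its fundamental group is $A^n(X)$. Every component of the space in the middle has fundamental group $H^3(X,\bZ(2))$. Theorem \ref{next} is now the exact homotopy sequence of this fibration. If $\dim X<n$, then $A^n(X)=0$ and $c_2$ is bijective.
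\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Fix $s\in S$ and let $U$ run through the affine open neighbourhoods of $s$. For strictly invariant $M$, the cohomology theory $H^*(X\times -,M)$ is homotopy invariant and satisfies Nisnevich excision. So by \cite[Sections 5 and 8.1]{CTHK} the map
\begin{equation}\label{inj}
\varinjlim_U H^i(X\times U,M)\to H^i(X_{k(S)},M)
\end{equation}
is injective.

We first apply this to $M=\KM_2$ and $i=2$. It shows that $c_2(\cP)$ vanishes on $X\times U$ for some $U$. The classifying map of $\cP$ then lifts to a map $X\times U\to F$. By Theorem \ref{EM} the successive obstructions to a null homotopy of this lift lie in the groups $H^i(X\times U,\pi_i(F))$ with $n\leq i\leq\dim X+\dim S$. Since $\dim X<n$, the target of \eqref{inj} is zero in these degrees. So each of these finitely many obstructions disappears after shrinking $U$. By \eqref{rep} the torsor $\cP|_{X\times U}$ is then trivial.
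\end{proof}

Let us return to curves. Recall that $\cB(C\times\Delta^\bullet)$ is the simplicial space of generically trivial families of $G$-torsors on $C$ parametrized by the algebraic simplices.

\begin{corollary}\label{curves}
For $i\leq n-2$ we have $\pi_i(G(k[\Delta^\bullet]))\cong H^{3-i}(k,\bZ(2))$. For a smooth projective curve $C$ over $k$ and $i\leq n-2$ we have
$$\pi_i|\cB(C\times\Delta^\bullet)|\cong H^{4-i}(C,\bZ(2)).$$
\end{corollary}
\begin{proof}
If $Y$ is smooth of dimension $d<n$, then Theorem \ref{EM} shows that the fibres of $\Map(Y,BG)\to\Map(Y,K)$ are $(n-1-d)$-connected. Hence $\pi_i\Map(Y,BG)=H^{4-i}(Y,\bZ(2))$ for $i\leq n-1-d$. For $Y=C$ we conclude by Lemma \ref{curve-rep}. For $Y=\Spec k$ we use that by \eqref{rep} the space $\Map(\Spec k,BG)$ is the classifying space of the simplicial group $G(k[\Delta^\bullet])$.
\end{proof}

Finally we check that the invariant of Theorem \ref{next} does occur. Denote by $Q_{2r}$ the affine quadric $\sum_{i=1}^r x_iy_i=z(1+z)$. It is equivalent to $(\bP^1)^{\wedge r}$ by \cite{ADF}.

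\begin{corollary}\label{spheres}
\begin{enumerate}
\item The set $H^1_\Zar(Q_{2n},G)$ is in bijection with $\bZ$ for $G$ of type $E_6$, and with $GW(k)$ for $G$ of type $E_7$ or $E_8$.
\item Let $k=\bR$ and let $G$ be of type $E_7$ or $E_8$. On the $n$-dimensional sphere $X$ given by $x_0^2+\dots+x_n^2=1$ there are infinitely many isomorphism classes of generically trivial $G$-torsors with $c_2=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $BG$ is simply connected, $[Q_{2n},BG]=\pi_n(BG)_{-n}(k)$. The sheaves $\pi_n(K)$ and $\pi_{n+1}(K)$ are birational, so this group equals $\pi_n(F)_{-n}(k)$. By Proposition \ref{pin} it is $\mathbf{A}_0(k)$. This proves (1).

In (2) we have $n=6$ or $n=8$, and $X_\bC\cong Q_n$ is equivalent to a smash product of at least three copies of $\bP^1$. By \eqref{cancel} we get $H^3(X_\bC,\bZ(2))=H^3(\bC,\bZ(2))=0$. Using the transfer we see that $H^3(X,\bZ(2))$ is killed by $2$. On the other hand the real cycle class map $A^n(X)\to H^n(X(\bR),\bZ)=\bZ$ sends the class of an oriented real point to a generator \cite{HWXZ}. So the quotient of $A^n(X)$ by a torsion subgroup is infinite, and the claim follows from Theorem \ref{next}.
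\end{proof}

\end{document}
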